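\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof}. }{\ $\square$\par\medskip}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{\textsc{Galois reconstruction of Hopf algebras\\
and compact quantum groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a Hopf algebra over a field $k$, and let $A_{aut}(\omega)$ be the
quantum automorphism group of the forgetful functor $\omega$ on
finite-dimensional measured $A$-comodule algebras. Bichon proved that
$A_{aut}(\omega)\cong A$ when $A$ is finite-dimensional and $k$ is large enough.
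We compute $A_{aut}(\omega)$ for every $A$ and every $k$: it is the largest Hopf
subalgebra of $A$ whose antipode is bijective and locally finite. A Hopf algebra
with such an antipode is the quantum automorphism group of a single inclusion of
measured matrix algebras exactly when it is finitely presented. For
$C^*$-algebras, reconstruction holds for all compact quantum groups. Finally, a
compact quantum group is the quantum automorphism group of a finite quantum graph
if and only if its Hopf $*$-algebra is finitely presented. This extends the
quantum Frucht theorem of Brannan, Gromada, Matsuda, Skalski and Wasilewski and
answers a question of theirs.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 AMS Classification: 16T05, 18M25, 20G42, 46L67.}
\footnotetext{Keywords: Hopf algebras, Frobenius algebras, reconstruction,
quantum automorphism groups, quantum graphs.}}

\section{Introduction}

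Two classical facts describe a finite group $G$ through its actions on finite sets.

{\bf (1)} $G$ is the automorphism group of the forgetful functor on finite
$G$-sets. For a compact group and continuous actions, the same procedure returns
only the group of connected components.

{\bf (2)} One finite structure is enough: $G$ is the automorphism group of a
finite graph (Frucht \cite{Fr}).

\medskip

Both facts are known for finite quantum groups. Building on Wang's quantum
automorphism groups \cite{Wa}, J.~Bichon \cite{Bi} attached a Hopf algebra
$A_{aut}(F)$ to each functor $F$ with values in finite-dimensional measured
(Frobenius) algebras. For the forgetful functor $\omega$ on measured $A$-comodule
algebras, he obtained $A_{aut}(\omega)\cong A$ when $A$ is finite-dimensional and
the field has at least $\dim A$ non-zero elements (\cite{Bi}, theorem 3.5), and
also when $A$ is a finite-dimensional Hopf $C^*$-algebra (\cite{Bi}, theorem 4.4).
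His argument needs $A$ itself to be an object of the category, and ends with a
dimension count. We know of no later extension of these theorems.

Statement {\bf (2)} fails for finite quantum groups if one keeps ordinary graphs
\cite{BM}, although the duals of homogeneous solution groups can be realized in
this way \cite{RS,DRS}. Brannan, Gromada, Matsuda, Skalski and Wasilewski
\cite{BG} proved that each finite quantum group is the quantum automorphism group
of a finite \emph{quantum} graph. Their construction also starts from the regular
action, and in their introduction they leave open whether all compact matrix
quantum groups arise.

\medskip

In this paper we determine the exact range of validity of the quantum versions of
{\bf (1)} and {\bf (2)}. The classical obstruction coming from connectedness
disappears, because any comodule $V$ is a corner of the matrix algebra
$\End(k\oplus V)$. This linking algebra is a familiar device of Morita theory. We
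show that the algebra maps between such algebras remember both the colinear maps
and the tensor product of comodules, after which the usual tannakian argument
\cite{JS} applies. Neither integrals nor Hopf modules are used.

\medskip

Section 2 contains notation and lemmas. In section 3 we prove, for any Hopf
algebra $A$ over any field, that $A_{aut}(\omega)$ is the largest Hopf subalgebra
of $A$ with bijective and locally finite antipode (theorem \ref{main}). We then
show that the finitely presented Hopf algebras with such an antipode are exactly
the quantum automorphism groups of inclusions of measured matrix algebras
(theorem \ref{onearrow}). Quantum automorphism groups of inclusions were studied
by Banica \cite{Ba}, who found the Fuss-Catalan categories for suitably compatible
measures; here the two measures are chosen independently.

Section 4 treats $C^*$-algebras. We reconstruct every compact quantum group
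(theorem \ref{compact}), and we prove that the quantum automorphism groups of
finite quantum graphs are exactly the compact quantum groups with finitely
presented Hopf $*$-algebra (theorem \ref{frucht}). The easy half of this theorem
gives a negative answer to the question of \cite{BG}. The other half shows that
finite presentation is the only obstruction; for instance all compact Lie groups
occur.

\section{Preliminaries}

The field $k$ is arbitrary, and $A$ is a Hopf algebra with structure maps
$\Delta,\varepsilon,S$. Algebra maps are unital; a linear map which only preserves
products is called multiplicative. \emph{Finitely presented} always means finitely
presented as an associative algebra. We write $M_n=M_n(k)$, with matrix units
$e_{ij}$.

Comodules are finite-dimensional right comodules. A coaction
$\alpha_V(e_j)=\sum_i e_i\otimes v_{ij}$ is identified with its matrix
$v\in\End(V)\otimes A$. Linear maps defined on $A$ are applied to matrices
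entrywise, so that $v^{-1}=S(v)$. The matrix of $V\otimes W$ is $v_{13}w_{23}$.
The algebra $\End(V)$ is a comodule algebra for
$$\Ad(v):x\longmapsto v(x\otimes1)v^{-1},$$
and its coinvariants are the colinear endomorphisms of $V$. These formulas show
that the multiplicative maps
$$\End(V)\longrightarrow\End(V\oplus W),\ x\mapsto x\oplus0,\qquad
\iota:\End(V)\longrightarrow\End(V\otimes W),\ x\mapsto x\otimes1$$
are colinear.

A \emph{measure} on a finite-dimensional algebra $Z$ is a linear form $\phi$ whose
Gram matrix $B=(\phi(e_ie_j))$ is invertible. The Nakayama automorphism $\nu$ of
$Z$ is defined by $\phi(ax)=\phi(x\nu(a))$, and its matrix is $B^{-1}B^t$. If $Z$
is a matrix algebra and $\phi=\Tr(P-)$, then $\nu(a)=PaP^{-1}$.

As in \cite{Bi}, $\mathcal Malg_f$ is the category of such pairs $(Z,\phi)$, with
all algebra maps as arrows. The category $\mathcal Mcoalg_f(A)$ consists of the
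comodule algebras equipped with a colinear measure, with all colinear algebra maps
as arrows. To make it small, one keeps the objects whose underlying space is some
$k^n$.

Let $F:\mathcal C\to\mathcal Malg_f$ be a functor on a small category. By
\cite{Bi}, theorem 3.1, there is a universal Hopf algebra $A_{aut}(F)$ coacting on
all the algebras $F(X)$ so that their measures and the maps $F(f)$ are colinear.
It is constructed as a coend, which amounts to the following presentation (see
\cite{JS,RV}). The algebra $A_{aut}(F)$ is generated by the entries of the matrices
$z_X$ of the comodules $F(X)$. The relations express that the multiplications,
units, measures and maps $F(f)$ are colinear, and that
$z_XB_X^{-1}z_X^t=B_X^{-1}$.

\begin{defi}
A subcoalgebra $C\subset A$ is {\rm stable} if it is finite-dimensional and
$S(C)=C$. The sum of all stable subcoalgebras is denoted by $A_{lf}$. A comodule
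$V$ is {\rm reflexive} if $S^2(v)=QvQ^{-1}$ for some $Q\in GL(V)$.
\end{defi}

We say that $S$ is \emph{locally finite} if, for each $a\in A$, the elements
$S^n(a)$, $n\geq0$, span a finite-dimensional space.

\begin{lemm}\label{lf}
$A_{lf}$ is the directed union of the stable subcoalgebras, and it is the largest
Hopf subalgebra of $A$ whose antipode is bijective and locally finite.
\end{lemm}

\begin{proof}
If $C$ and $C'$ are stable, so are $k1+C+C'$ and its square. Hence the union is
directed and is a Hopf subalgebra. Its antipode is bijective and locally finite,
being bijective on each stable subcoalgebra. Conversely, let $a$ lie in a Hopf
subalgebra $A'$ with such an antipode, and choose a finite-dimensional subcoalgebra
$C_0\subset A'$ containing $a$. Then $C=\sum_{n\geq0}S^n(C_0)$ is a
finite-dimensional subcoalgebra which $S$ maps injectively into itself. So $C$ is
stable.
\end{proof}

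The next two lemmas are standard duality computations; compare \cite{Bi2} for the
measures on matrix algebras.

\begin{lemm}\label{refl}
i) The comodule $k$ is reflexive, as are direct sums and tensor products of
reflexive comodules.

\noindent ii) A stable subcoalgebra is a reflexive comodule. The coefficients of a
reflexive comodule lie in $A_{lf}$.

\noindent iii) If $S^2(v)=QvQ^{-1}$, then $\Tr(Q-)$ is a colinear measure on
$\End(V)$.
\end{lemm}

\begin{proof}
For i), take direct sums and tensor products of the matrices $Q$.

ii) Let $C$ be stable, let $v$ be the matrix of the comodule $(C,\Delta)$, and let
$P$ be the matrix of the coalgebra automorphism $S^2|_C$. Then $vP=PS^2(v)$. If
$C_0$ is the coefficient coalgebra of a reflexive comodule, then $S^2(C_0)=C_0$,
so $C_0+S(C_0)$ is stable.

iii) The form is a measure because $Q$ is invertible. Applying it to the first leg
of $\Ad(v)(e_{ij})$ gives
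$$\sum_l(Qv)_{li}S(v_{jl})=\sum_{l,r}Q_{ri}S^2(v_{lr})S(v_{jl})
=\sum_rQ_{ri}\,S\Bigl(\sum_lv_{jl}S(v_{lr})\Bigr)=Q_{ji}1,$$
which is $\Tr(Qe_{ij})1$.
\end{proof}

\begin{lemm}\label{naka}
Let $(Z,\phi)$ be an object of $\mathcal Mcoalg_f(A)$, with matrix $z$.

\noindent i) We have $S(z)=B^{-1}z^tB$ and $S^2(z)=\nu z\nu^{-1}$. In particular
$Z$ is reflexive.

\noindent ii) An element $a\in Z$ is coinvariant if and only if $\phi(a-)$ is
colinear, if and only if $\phi(-a)$ is colinear. Hence $\nu(Z^{coA})=Z^{coA}$.
\end{lemm}

\begin{proof}
Colinearity of $x\otimes y\mapsto\phi(xy)$ reads $z^tBz=B$. This gives the first
formula, and the second follows by applying $S$.

View $a$ as a column vector. The form $\phi(a-)$ is colinear if and only if
$a^tB=a^tBz^{-1}$, and the right side is $(za)^tB$. The form $\phi(-a)$ is colinear
if and only if $Ba=z^tBa$, and the right side is $Bz^{-1}a$. Each condition
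therefore means $za=a$. The last assertion follows from $\phi(a-)=\phi(-\nu(a))$.
\end{proof}

We isolate the computation on which Tannaka reconstruction rests \cite{JS}.

\begin{lemm}\label{tann}
Let $V$ be a comodule with coefficients in a finite-dimensional subcoalgebra $D$,
and let $R$ be a vector space. Let $\gamma_V:V\to V\otimes R$ and
$\gamma_D:D\to D\otimes R$ be linear maps such that
$\gamma_Dg=(g\otimes1)\gamma_V$ for all colinear $g:V\to D$. Then
$\gamma_V=(1\otimes\sigma)\alpha_V$, where $\sigma=(\varepsilon\otimes1)\gamma_D$.
\end{lemm}

\begin{proof}
For $\lambda\in V^*$, the map $g=(\lambda\otimes1)\alpha_V:V\to D$ is colinear and
$\varepsilon g=\lambda$. Hence
$(\lambda\otimes\sigma)\alpha_V=\sigma g=(\lambda\otimes1)\gamma_V$.
\end{proof}

The last two lemmas serve for the analogues of {\bf (2)}.

\begin{lemm}\label{inner}
Let $V$ be a finite-dimensional vector space and $p\in\End(V)$ an idempotent of
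rank one, with image $ke$. Let $\beta$ be a comodule algebra structure on
$\End(V)$ over a Hopf algebra $H$, with $p$ coinvariant. Then $\beta=\Ad(v)$ for
an $H$-comodule structure $v$ on $V$ with $e$ coinvariant.
\end{lemm}

\begin{proof}
The left ideal $\End(V)p$ is a subcomodule. Transport its coaction to $V$ by the
module isomorphism $x\mapsto xe$, which sends $p$ to $e$. Multiplicativity of
$\beta$ then gives $v(x\otimes1)=\beta(x)v$ for all $x\in\End(V)$.
\end{proof}

\begin{lemm}\label{quad}
Assume that $A=A_{lf}$ is finitely presented. There is a stable subcoalgebra $C$,
containing $1$ and generating $A$, with the following property. If $R$ is an
algebra and $\sigma:C^2\to R$ is a linear map with $\sigma(1)=1$ and
$\sigma(aa')=\sigma(a)\sigma(a')$ for $a,a'\in C$, then $\sigma$ extends to an
algebra map $A\to R$.
\end{lemm}

\begin{proof}
Choose a stable subcoalgebra $C_0\ni1$ generating $A$, with basis $(a_i)$. A
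finitely presented algebra is finitely related on any finite generating set, so
$A$ is defined by relations of degree at most $d$ in the $a_i$, for some $d\geq1$.
Put $C=C_0^d$. We have
$\sigma(a_{i_1}\cdots a_{i_r})=\sigma(a_{i_1})\cdots\sigma(a_{i_r})$ for $r\leq d$
by induction, and then for $r\leq2d$. Thus the $\sigma(a_i)$ satisfy the relations,
and the resulting algebra map agrees with $\sigma$ on $C^2$.
\end{proof}

\section{Reconstruction results}

We first prove a universal property in which neither coassociativity nor
invariance of the measures is assumed.

\begin{prop}\label{univ}
Let $A$ be a Hopf algebra. Consider either of the following cases:

\noindent a) $\mathcal C=\mathcal Mcoalg_f(A)$ and $A'=A_{lf}$;

\noindent b) $\mathcal C$ is the category of all finite-dimensional $A$-comodule
algebras and $A'=A$.

Let $R$ be an algebra and let $\beta_Z:Z\to Z\otimes R$ be algebra maps, natural in
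$Z\in\mathcal C$. Then there is a unique algebra map $\sigma:A'\to R$ such that
$\beta_Z=(1\otimes\sigma)\alpha_Z$ for all $Z$.
\end{prop}

\begin{proof}
In case a), call a comodule \emph{admissible} if it is reflexive; in case b) all
comodules are admissible. We use the following facts, given in case a) by lemmas
\ref{lf}, \ref{refl} and \ref{naka}. Admissible comodules have their coefficients
in $A'$, are closed under $\oplus$ and $\otimes$, and include the objects of
$\mathcal C$. The algebra $A'$ is the directed union of its admissible
subcoalgebras. For $V$ admissible, $\End(V)$ underlies an object of $\mathcal C$.

Note also that $\mathcal C$ has finite products, and that $\beta_Z$ does not depend
on the measure of $Z$, by naturality for the identity map. Call an element $x$
\emph{fixed} if $\beta(x)=x\otimes1$, and a linear map $g$ \emph{equivariant} if
$\beta g=(g\otimes1)\beta$.

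\smallskip
\emph{Step 1: colinear multiplicative maps are equivariant, and coinvariant
idempotents are fixed.}
Since $\beta_k$ is unital, all elements of $k$ are fixed. Naturality for the two
projections gives $\beta_{Z\times k}=\beta_Z\times\beta_k$. If $g:Z\to Z'$ is
colinear and multiplicative, then
$$Z\times k\longrightarrow Z',\qquad(x,\lambda)\longmapsto g(x)+\lambda(1-g(1))$$
is an arrow of $\mathcal C$. Restricting it to $Z\times0$ shows that $g$ is
equivariant. The case $Z=k$ gives the assertion on idempotents.

\smallskip
\emph{Step 2: construction of $\sigma$.}
Let $V$ be admissible and identify it with the corner $\Hom(k,V)$ of
$\End(k\oplus V)$. This corner is cut out by fixed idempotents, so $\beta$ restricts
to a linear map $\gamma_V:V\to V\otimes R$.

Let $W$ be admissible too, and put $M=\End(k\oplus V\oplus W)$. The embeddings of
$\End(k\oplus V)$ and $\End(k\oplus W)$ in $M$ are equivariant by step 1. So
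$\beta_M$ restricts to $\gamma_V$ on $\Hom(k,V)$ and to $\gamma_W$ on $\Hom(k,W)$.
View a colinear map $g:V\to W$ as an element of $M$, and let $p_V\in M$ be the
projection on $V$. Both $p_V$ and $p_V+g$ are coinvariant idempotents, so $g$ is
fixed. Applying $\beta_M$ to the products $g\xi$, $\xi\in\Hom(k,V)$, we obtain
$$\gamma_Wg=(g\otimes1)\gamma_V.$$
In particular the maps $(\varepsilon\otimes1)\gamma_C$, for $C$ an admissible
subcoalgebra, are compatible with inclusions. They define a linear map
$\sigma:A'\to R$, and lemma \ref{tann} gives, for all admissible $V$,
$$\gamma_V=(1\otimes\sigma)\alpha_V.\eqno(\star)$$

\emph{Step 3: $\sigma$ is an algebra map.}
In $\End(k\oplus k)$ the element $e_{21}=(e_{11}+e_{21})-e_{11}$ is fixed, so
$\sigma(1)=1$. Let $C$ be an admissible subcoalgebra, and put
$$M=\End\bigl(k\oplus C\oplus(C\otimes C)\bigr)
=\End\bigl(k\oplus((k\oplus C)\otimes C)\bigr).$$
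The map $\iota:\End(k\oplus C)\to\End((k\oplus C)\otimes C)\subset M$ is equivariant
by step 1. Let $a,a'\in C$. View $a$ in $\End(k\oplus C)$ and $a'$ in the corner
$\Hom(k,C)$ of $M$. The product $\iota(a)a'$ is then the element $a\otimes a'$ of
$\Hom(k,C\otimes C)$. Applying $\beta_M$ and using $(\star)$, we get
$$\sum a_{(1)}\otimes a'_{(1)}\otimes\sigma(a_{(2)})\sigma(a'_{(2)})
=\sum a_{(1)}\otimes a'_{(1)}\otimes\sigma(a_{(2)}a'_{(2)}).$$
Applying $\varepsilon\otimes\varepsilon\otimes1$ gives
$\sigma(a)\sigma(a')=\sigma(aa')$.

\smallskip
\emph{Step 4: $\beta_Z=\gamma_Z$ for $Z\in\mathcal C$.}
The regular representation $L:Z\to\End(Z)\subset\End(k\oplus Z)$ is colinear, since
multiplicativity of $\alpha_Z$ means $z(L(x)\otimes1)=(L\otimes1)(\alpha_Z(x))z$.
Hence $L$ is equivariant. The element $1_Z\in\Hom(k,Z)$ is fixed, by $(\star)$ and
step 3. Applying $\beta$ to the identity $x=L(x)1_Z$ in $\Hom(k,Z)$ gives
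$\gamma_Z(x)=\beta_Z(x)$.

\smallskip
This proves existence. Uniqueness holds because the coaction of $A$ on
$\End(k\oplus C)$ restricts to $\Delta$ on the corner $C$.
\end{proof}

\begin{theo}\label{main}
Let $A$ be a Hopf algebra over an arbitrary field, and let
$\omega:\mathcal Mcoalg_f(A)\to\mathcal Malg_f$ be the forgetful functor. The
canonical Hopf algebra map $\pi:A_{aut}(\omega)\to A$ is injective, with image
$A_{lf}$. Moreover the following are equivalent:

\noindent i) $\pi$ is an isomorphism.

\noindent ii) $A\cong A_{aut}(F)$ for some functor $F:\mathcal C\to\mathcal Malg_f$.

\noindent iii) The antipode of $A$ is bijective and locally finite.
\end{theo}

\begin{proof}
Let $\beta$ denote the coactions of $H=A_{aut}(\omega)$, so that
$(1\otimes\pi)\beta=\alpha$. Their coefficients generate $H$, hence
$\pi(H)\subset A_{lf}$. Proposition \ref{univ} provides an algebra map
$\sigma:A_{lf}\to H$ with $(1\otimes\sigma)\alpha=\beta$. The map $\sigma\pi$ is the
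identity on the generators of $H$, and $\pi\sigma$ is the identity of $A_{lf}$ by
the uniqueness statement of the proposition. This proves the first assertion and,
with lemma \ref{lf}, the equivalence of i) and iii).

Clearly i) implies ii). Finally, $A_{aut}(F)$ is generated by coefficients of
reflexive comodules (lemma \ref{naka}), so ii) implies iii) by lemmas \ref{refl}
and \ref{lf}.
\end{proof}

\begin{ex}
{\rm 1) The antipode of a finite-dimensional Hopf algebra is bijective \cite{LS}.
So theorem 3.5 of \cite{Bi} holds over every field, and the condition discussed in
remark 3.6 there is not needed.

\noindent 2) Condition iii) holds for commutative and for cocommutative Hopf
algebras, where $S^2=1$. It holds for cosemisimple ones, where $S^2(C)=C$ for every
subcoalgebra \cite{La}. It also holds when $S^2$ is diagonalizable and injective,
as in $U_q(\mathfrak g)$.

\noindent 3) Let $A=k\langle x,g^{\pm1}\rangle$, with $g$ group-like and
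$\Delta(x)=x\otimes1+g\otimes x$. The antipode is bijective, but the elements
$S^{2n}(x)=g^{-n}xg^n$ are linearly independent. So $A$ is not of the form
$A_{aut}(F)$.}
\end{ex}

\begin{rema}
{\rm If measures are dropped, case b) of proposition \ref{univ} recovers every Hopf
algebra, with no condition on the antipode. The universal property determines the
algebra $A$, and $\Delta$ and $\varepsilon$ correspond to the natural families
$(\alpha_Z\otimes1)\alpha_Z$ and ${\rm id}_Z$.}
\end{rema}

We turn to the analogue of {\bf (2)}. Assume that $A=A_{lf}$ is finitely presented,
choose $C$ as in lemma \ref{quad}, and put
$$W=k\oplus C\oplus C^2,\qquad E_1=\End(W),\qquad E_2=\End(W\otimes W),\qquad
N=E_2^{coA}.$$
Let $e$ be the vector $1$ of the first summand of $W$, and $p\in E_1$ the projection
on that summand. The coefficients of the comodule $E_1$ generate $A$, since it
contains the corner $\Hom(k,C)\cong C$. Here is the key lemma.

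\begin{lemm}\label{key}
Let $H$ be a Hopf algebra, and let $\beta_1,\beta_2$ be $H$-comodule algebra
structures on $E_1,E_2$. Assume that $\iota:E_1\to E_2$ is $H$-colinear and that
$N\subset E_2^{coH}$. Then there is an algebra map $\sigma:A\to H$ such that
$\beta_i=(1\otimes\sigma)\alpha_{E_i}$ for $i=1,2$.
\end{lemm}

\begin{proof}
Since $\iota$ is injective, we also have $E_1^{coA}\subset E_1^{coH}$. Lemma
\ref{inner}, applied to $p$ and $p\otimes p$, gives $\beta_1=\Ad(h)$ and
$\beta_2=\Ad(v)$, with $e$ and $e\otimes e$ coinvariant. As $\iota$ is $H$-colinear,
$h_{13}^{-1}v$ commutes with $E_1\otimes1\otimes1$. Therefore
$$v=h_{13}h'_{23}\qquad\hbox{for some }h'\in E_1\otimes H.$$
Evaluating on $e\otimes e$ shows that $h'$ fixes $e$. Hence $v$ is given by $h$ on
$W\otimes e$ and by $h'$ on $e\otimes W$. The map
$\xi\otimes\eta\mapsto p\eta\otimes\xi$ belongs to $N$, being the composite
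$W\otimes W\to W\otimes k=k\otimes W\to W\otimes W$. So it commutes with $v$. It
sends $\xi\otimes e$ to $e\otimes\xi$, and thus $h'=h$.

We have shown that $W$ is an $H$-comodule for which all $A$-colinear endomorphisms
of $W$ and of $W\otimes W$ are $H$-colinear. It follows that each of
$$X=k,\quad C,\quad C^2,\quad C\otimes C$$
is a direct summand of $W\otimes W$ for both structures, and that every $A$-colinear
map $X\to C^2$ is $H$-colinear. By lemma \ref{tann}, there is one linear map
$\sigma:C^2\to H$ such that the coaction of $H$ on each $X$ is
$(1\otimes\sigma)\alpha_X$.

The case $X=k$ gives $\sigma(1)=1$. The $H$-comodule $C\otimes C$ is the tensor
square of the $H$-comodule $C$, so $\sigma(aa')=\sigma(a)\sigma(a')$ for
$a,a'\in C$. By lemma \ref{quad}, $\sigma$ extends to an algebra map $A\to H$. It
sends the matrices of $W$ and $W\otimes W$ to $h$ and $v$, and hence their inverses
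to $h^{-1}$ and $v^{-1}$.
\end{proof}

We now force the hypotheses of this lemma with a single arrow. By lemma \ref{refl},
$E_1$ has a colinear measure $\tau=\Tr(Q-)$ with $Q=1\oplus Q'$, so that
$\tau(p)=1$, and $\tau\otimes\tau$ is a colinear measure on $E_2$. For $n\geq1$ put
$$Z_0=M_n\otimes E_1,\qquad Z_1=M_n\otimes E_2\otimes M_2,\qquad
f(y\otimes x)=y\otimes\iota(x)\otimes1,$$
where $A$ coacts trivially on $M_n$ and $M_2$. Given $c\in GL_n(k)$ and an
invertible element $b=\sum e_{ij}\otimes b_{ij}$ of $M_n\otimes N\otimes M_2$, we
have colinear measures
$$\phi_0=\Tr(c-)\otimes\tau,\qquad\phi_1=(\Tr\otimes\tau\otimes\tau\otimes\Tr)(b-).$$
Let $F_{b,c}$ be the functor on the category $0\to1$ defined by
$f:(Z_0,\phi_0)\to(Z_1,\phi_1)$.

\begin{lemm}\label{gadget}
Assume the following.

\noindent i) $b_{11}=1$, and the $b_{ij}$ generate the algebra $N\otimes M_2$.

\noindent ii) $\phi_1f=\Tr(b'-)\otimes\tau$ for some $b'\in M_n$, and the conjugates
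of $a=c^{-1}b'$ by the powers of $c$ generate $M_n$.

Then the canonical map $\pi:A_{aut}(F_{b,c})\to A$ is an isomorphism.
\end{lemm}

\begin{proof}
Put $H=A_{aut}(F_{b,c})$; we apply lemma \ref{naka} ii) to $H$. The form
$\phi_1f=\phi_0((a\otimes1)-)$ is $H$-colinear, so $a\otimes1$ is $H$-coinvariant.
The Nakayama automorphism of $\phi_0$ acts on $M_n$ as conjugation by $c$. By ii),
$M_n\subset Z_0^{coH}$, and applying $f$ gives $M_n\subset Z_1^{coH}$.

The Nakayama automorphism $\nu_1$ of $\phi_1$ is conjugation by
$(1\otimes Q\otimes Q\otimes1)b$, so $\nu_1^{-1}(y)=b^{-1}yb$ for $y\in M_n$. Since
$b_{11}=1$, we get
$$b^{-1}=\sum_ib^{-1}e_{i1}b\,e_{1i}=\sum_i\nu_1^{-1}(e_{i1})\,e_{1i}\in Z_1^{coH}.$$
This finite-dimensional subalgebra then contains $b$, hence all the $b_{ij}$, hence
$M_n\otimes N\otimes M_2$.

The commutant of a set of coinvariants is a subcomodule. So $E_1\subset Z_0$ and
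$E_2\subset Z_1$ are $H$-comodule subalgebras, and they satisfy the hypotheses of
lemma \ref{key}. The coactions of $H$ on $Z_0$ and $Z_1$ are thus
$(1\otimes\sigma)\alpha$ for an algebra map $\sigma:A\to H$. Therefore $\sigma\pi$
is the identity on the generators of $H$, and $\pi$ is injective. It is surjective
because the coefficients of $E_1$ generate $A$.
\end{proof}

\begin{theo}\label{onearrow}
For a Hopf algebra $A$ over an arbitrary field, the following are equivalent:

\noindent i) $A\cong A_{aut}(F)$ for a functor $F:\mathcal C\to\mathcal Malg_f$,
where $\mathcal C$ has finitely many objects.

\noindent ii) $A\cong A_{aut}(F)$, where $F$ consists of a single unital inclusion
between two measured full matrix algebras over $k$.

\noindent iii) $A$ is finitely presented, and its antipode is bijective and locally
finite.

In particular, ii) holds for every finite-dimensional Hopf algebra.
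\end{theo}

\begin{proof}
Clearly ii) implies i). Assume i). The relation attached to $F(f)$ is linear in
$F(f)$, and these maps lie in finitely many finite-dimensional spaces. So the
presentation of section 2 reduces to a finite one, and iii) follows from theorem
\ref{main}.

Assume iii). Let $K=N\otimes\{y\in M_2:\Tr y=0\}$. This space generates
$N\otimes M_2$, since it contains $N\otimes e_{12}$ and $N\otimes e_{21}$. Put
$n=\dim K+3$, and let $r_4,\dots,r_n$ be a basis of $K$. Put
$s=(1\otimes p)\otimes e_{11}\in N\otimes M_2$ and $\kappa=2\tau(1)$. For $x\in E_1$
we have
$$(\tau\otimes\tau\otimes\Tr)\bigl(r(\iota(x)\otimes1)\bigr)=
\begin{cases}\kappa\,\tau(x)&\text{if }r=1,\\ \tau(x)&\text{if }r=s,\\
0&\text{if }r\in K.\end{cases}\eqno(\star\star)$$
Take the unipotent element and the cyclic permutation matrix
$$b=1+e_{13}\otimes s+\sum_{i=4}^ne_{1i}\otimes r_i,\qquad c=\sum_ie_{i,i+1},$$
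with indices modulo $n$. Condition i) of lemma \ref{gadget} holds. By
$(\star\star)$, $b'=\kappa1+e_{13}$, so $a=\kappa c^{-1}+e_{23}$. Its conjugates are
the elements $\kappa c^{-1}+e_{i,i+1}$. The algebra they generate contains the
differences $d_i=e_{i,i+1}-e_{i+1,i+2}$, and hence
$$e_{i,i+2}=-d_{i-1}d_{i+1},\qquad e_{i,i+3}=e_{i,i+2}\,d_{i+2}.$$
Since $2$ and $3$ generate the semigroup $\mathbb Z/n\mathbb Z$, this algebra is
$M_n$. Lemma \ref{gadget} now gives ii).
\end{proof}

\begin{rema}
{\rm The arrow cannot be dispensed with. Suppose that $\mathcal C$ has only identity
arrows. The Nakayama automorphisms $\nu_X$ preserve the measures, so
$z_X\mapsto\nu_X$ defines a character $\chi$ of $A_{aut}(F)$. By lemma \ref{naka},
the algebra maps $S^2$ and $\chi*{\rm id}*\chi S$ agree on the generators. Hence
$S^2$ preserves every subcoalgebra.

Now let $A=k\langle x,y\rangle\rtimes\langle g\rangle$, with $g$ of infinite order,
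$g^{-1}xg=x$ and $g^{-1}yg=x+y$. Let $g$ be group-like, and let
$\Delta(t)=t\otimes1+g\otimes t$ for $t=x,y$. This Hopf algebra is finitely
presented and is generated by the stable subcoalgebra spanned by
$1,g^{\pm1},x,y,g^{-1}x,g^{-1}y$. So it satisfies iii). But $S^2(y)=x+y$ does not lie
in the subcoalgebra spanned by $1,g,y$.}
\end{rema}

\section{The $C^*$-algebra case}

From now on $k=\mathbb C$. Let $A$ be a compact quantum group, with dense Hopf
$*$-algebra $A^o$. We use the following facts from \cite{W1,W3} (see also
\cite{NT}, chapter 1). Every $A^o$-comodule has a scalar product for which its
matrix is unitary. There is a character $\chi$ of $A^o$ such that, for each unitary
comodule $v$, the matrix $Q=\chi(v)$ is positive and invertible and
$S^2(v)=QvQ^{-1}$. One can take $\chi=\varepsilon$ exactly when $S^2=1$, that is,
when $A$ is of Kac type.

In particular $A^o=(A^o)_{lf}$. Note that $Q=\chi(v)$ commutes with the colinear
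endomorphisms of $V$.

Following \cite{Bi}, a measure on a finite-dimensional $C^*$-algebra is a faithful
positive form $\phi$. It defines the scalar product
$\langle x,y\rangle=\phi(y^*x)$, for which any action preserving $\phi$ has a unitary
matrix. The category of these measured algebras and unital $*$-homomorphisms is
$\mathcal MC^*_f$, and its $A$-equivariant version is $\mathcal MC^*_f(A)$. For a
unitary comodule $V$, the pair $(\End(V),\Tr(Q-))$ is an object of
$\mathcal MC^*_f(A)$.

Theorem 4.4 i) of \cite{Bi} attaches to $F:\mathcal C\to\mathcal MC^*_f$ the
universal compact quantum group acting on the $F(X)$ so that the measures and the
maps $F(f)$ are colinear. We denote it by $C^*_{aut}(F)$, and keep the notation
$A_{aut}(F)$ for the Hopf algebra of section 2.

\begin{lemm}\label{compare}
The Hopf algebra underlying $C^*_{aut}(F)^o$ is $A_{aut}(F)$.
\end{lemm}

\begin{proof}
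In \cite{Bi}, $A_{aut}(F)$ is the coend of the linear monoidal category generated by
the maps $F(f)$, the multiplications $m$, the units $u$, the measures $\phi$ and
the copairings $B'$ dual to $\phi m$. The quantum group $C^*_{aut}(F)$ is obtained by
adding the adjoints of these maps and applying \cite{W2}, which completes the coend
in its maximal $C^*$-norm. It therefore suffices to see that the adjoints are
already present.

If $(e_i)$ is an orthonormal basis of $F(X)$, then $B'(1)=\sum e_i\otimes e_i^*$. For
$f:X\to Y$, the definition of the scalar products gives
$$m^*(x)=\sum_ie_i\otimes e_i^*x,\qquad
F(f)^*(y)=\sum_ie_i\,\phi_Y\bigl(F(f)(e_i^*)\,y\bigr).$$
Both maps are built from the generators. Finally $u^*=\phi$, and $B'=m^*u$ has
adjoint $\phi m$.
\end{proof}

\begin{theo}\label{compact}
Let $A$ be a compact quantum group.

\noindent i) Let $\omega:\mathcal MC^*_f(A)\to\mathcal MC^*_f$ be the forgetful
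functor. The canonical map $C^*_{aut}(\omega)^o\to A^o$ is an isomorphism of Hopf
$*$-algebras. Thus $C^*_{aut}(\omega)$ is the universal $C^*$-completion of $A^o$.

\noindent ii) We have $A^o\cong C^*_{aut}(F)^o$ for a functor $F$ on a category with
finitely many objects if and only if $A^o$ is finitely presented. In that case $F$
can be taken to be a single unital inclusion between two full matrix
$C^*$-algebras, each equipped with a faithful state.
\end{theo}

\begin{proof}
The canonical maps are Hopf $*$-algebra maps, so only their bijectivity is in
question.

i) We check that proposition \ref{univ} holds for $\mathcal C=\mathcal MC^*_f(A)$ and
$A'=A^o$, with the unitary comodules as admissible comodules. Step 1 applies to the
colinear multiplicative maps which preserve $*$. It shows that coinvariant
self-adjoint projections are fixed. The coinvariants of $Z$ form a
finite-dimensional $C^*$-algebra, which is spanned by its projections, so all
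coinvariants are fixed. This covers the elements $g$ and $e_{21}$ of steps 2 and 3;
taking $g={\rm id}$ shows that $\gamma_V$ does not depend on the scalar product.

The only other maps to which step 1 is applied are the corner embeddings, the map
$\iota$, and the regular representation of $Z$ on the Hilbert space $Z$. All of them
preserve $*$. So the proposition holds, and we obtain an inverse of the canonical
map as in theorem \ref{main}.

ii) Necessity follows from lemma \ref{compare} and theorem \ref{onearrow}.
Conversely, form $W$ for the Hopf algebra $A^o$, as an orthogonal sum of unitary
comodules with matrix $w$, and take $Q=\chi(w)$. Then $N$ is a $C^*$-algebra and $f$
is a $*$-homomorphism. In the notation of the proof of theorem \ref{onearrow}, choose
$r_4,\dots,r_n$ self-adjoint, put $r_2=r_3=0$, and set
$$b=1+\lambda\sum_{i=2}^n(e_{1i}+e_{i1})\otimes(s+r_i),\qquad
c={\rm diag}(1,2,\dots,n).$$
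For small $\lambda>0$ the element $b$ is positive and invertible, and it commutes
with $1\otimes Q\otimes Q\otimes1$. So $\phi_0$ and $\phi_1$ are positive and
faithful.

Condition i) of lemma \ref{gadget} holds. By $(\star\star)$,
$$a=c^{-1}b'=\kappa c^{-1}+\lambda\sum_{i=2}^n(e_{1i}+i^{-1}e_{i1}).$$
The matrices $c^{-1},e_{1i},e_{i1}$ are eigenvectors for conjugation by $c$, with
the pairwise distinct eigenvalues $1,i^{-1},i$. The span of the conjugates of $a$
therefore contains all $e_{1i}$ and $e_{i1}$ with $i\geq2$, and these generate $M_n$.
We conclude by lemmas \ref{gadget} and \ref{compare}. Normalizing the two measures
does not change the quantum group.
\end{proof}

We come to quantum graphs \cite{MRV,BC}. We use the normalization of \cite{BG},
where the measure is assumed to be a trace.

\begin{defi}
A {\rm finite quantum graph} is a triple $\mathcal G=(Z,\psi,T)$, where $(Z,\psi)$ is
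an object of $\mathcal MC^*_f$ with $mm^*=1$, and $T:Z\to Z$ is a linear map such
that
$$m(T\otimes T)m^*=T,\qquad T(x^*)=T(x)^*.$$
It is {\rm simple} if $T=T^*$ and $m(T\otimes1)m^*=0$, and {\rm tracial} if $\psi$ is
a trace. Its quantum automorphism group is the compact quantum group whose Hopf
$*$-algebra $A_{aut}(\mathcal G)$ is the universal $*$-algebra generated by the
entries of a unitary matrix $z$ on $Z$ for which $m$, $u$ and $T$ are colinear.
\end{defi}

Since $\psi=u^*$ is colinear too, lemma \ref{naka} gives $z^*=S(z)=B^{-1}z^tB$. So
the entries of $z$ generate $A_{aut}(\mathcal G)$ as an algebra.

The next theorem is theorem A of \cite{BG} when $A$ is finite-dimensional. To single
out parts of the graph we attach a path and use the spectral projections of the
degree $T(1)$, as is customary in decolouring arguments (compare \cite{Fr,RS,BG}).
The new ingredient is lemma \ref{key}, which takes the place of the Cayley graphs.

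\begin{theo}\label{frucht}
For a compact quantum group $A$, the following are equivalent:

\noindent i) $A^o\cong A_{aut}(\mathcal G)$ for a finite quantum graph $\mathcal G$.

\noindent ii) $A^o\cong A_{aut}(\mathcal G)$ for a simple finite quantum graph
$\mathcal G$ on an algebra of the form $M_d\oplus M_{d^2}\oplus\mathbb C^\ell$.

\noindent iii) $A^o$ is finitely presented.

When these conditions hold, $\mathcal G$ can be chosen tracial if and only if $A$ is
of Kac type.
\end{theo}

\begin{proof}
Clearly ii) implies i). Also i) implies iii), because a finite presentation as a
$*$-algebra yields one as an algebra, by adding the adjoints of the generators and
relations. If $\mathcal G$ is tracial then $\nu=1$, so $S^2=1$ by lemma \ref{naka}.
Assume now iii).

\smallskip
\emph{The graph.} Take $W$ and $Q$ as in the previous proof. By the formula for $m^*$
in lemma \ref{compare}, a measure $\Tr(P-)$ on a matrix algebra has
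$mm^*=\Tr(P^{-1})1$. Hence the colinear measures
$$\psi_1=\Tr(Q^{-1})\,\tau\ \hbox{ on }E_1,\qquad
\psi_2=\psi_1\otimes\psi_1\ \hbox{ on }E_2$$
satisfy $mm^*=1$. They are traces if $A$ is of Kac type, as then $Q=1$. Choose
self-adjoint projections $q_1,\dots,q_\ell\in N$ such that
$$q_1=q_3=0,\qquad q_2=1_{E_2},\qquad q_4,\dots,q_\ell\ \hbox{ are non-zero and span }N.$$
Let $\delta_1,\dots,\delta_\ell$ be the minimal projections of $\mathbb C^\ell$, and put
$\delta_0=\delta_{\ell+1}=0$. On $Z=E_1\oplus E_2\oplus\mathbb C^\ell$, let $\psi$ be the
sum of $\psi_1$, $\psi_2$ and the counting measure. Define
\begin{align*}
T(x)&=\iota(x)&&(x\in E_1),\\
T(y)&=(1\otimes\psi_1)(y)+\textstyle\sum_i\psi_2(q_iy)\,\delta_i&&(y\in E_2),\\
T(\delta_i)&=q_i+\delta_{i-1}+\delta_{i+1}&&(1\leq i\leq\ell).
\end{align*}

Write $T$ in blocks with respect to the summands $E_1,E_2,\mathbb C\delta_i$. Its
non-zero blocks are among the multiplicative maps $\iota$, $\delta_i\mapsto q_i$,
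$\delta_i\mapsto\delta_{i+1}$ and their adjoints, and $T=T^*$. The operation
$m(-\otimes-)m^*$ is computed block by block. For a multiplicative map $g$ we have
$m(g\otimes g)m^*=gmm^*=g$, and taking adjoints gives the same identity for $g^*$.
So $m(T\otimes T)m^*=T$. The diagonal blocks vanish, so $m(T\otimes1)m^*=0$.

Since $q_i$ commutes with $Q\otimes Q$, we have $\psi_2(q_iy)=\psi_2(q_iyq_i)$, and
the formulas show that $T$ preserves $*$. Thus $\mathcal G=(Z,\psi,T)$ is a simple
quantum graph.

Let $A$ act on $Z$, trivially on $\mathbb C^\ell$. This action preserves $\psi$. The
blocks of $T$ are colinear, being colinear maps between unitary comodules or adjoints
of such maps. We obtain a Hopf $*$-algebra map
$$\pi:H=A_{aut}(\mathcal G)\longrightarrow A^o,$$
which is surjective because the coefficients of $E_1$ generate $A^o$.

\smallskip
\emph{Injectivity of $\pi$.} The subalgebra $Z^{coH}$ is stable under $T$. So it
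contains $T(1)$ and its spectral projections. The components of $T(1)$ are as
follows.
\begin{itemize}
\item On $E_1$ it is the scalar $\Tr(Q)\Tr(Q^{-1})>1$.
\item On $E_2$ it is $2+\sum_{i\geq4}q_i$. Its spectrum lies in $(2,\infty)$, because
the span of these projections contains $1$.
\item On $\delta_1$ it is $1$, on $\delta_3$ it is $2$, and on every other $\delta_i$
it is greater than $1$.
\end{itemize}
The spectral projection for the eigenvalue $1$ is therefore $\delta_1$. Hence
$Z^{coH}$ contains $\delta_1$, then $\delta_2=T(\delta_1)$, and then
$1_{E_2}+\delta_3=T(\delta_2)-\delta_1$. Multiplying the last element by the spectral
projection for the eigenvalue $2$ gives $\delta_3$. So $1_{E_2}\in Z^{coH}$. The
formulas
$$q_i=1_{E_2}T(\delta_i),\qquad\delta_{i+1}=T(\delta_i)-q_i-\delta_{i-1}$$
now show by induction that all $q_i$ and $\delta_i$ lie in $Z^{coH}$. So does
$1_{E_1}=1-1_{E_2}-\sum\delta_i$.

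It follows that $E_1$ and $E_2$ are $H$-comodule algebras, that
$N\subset E_2^{coH}$, and that $\iota=T|_{E_1}$ is $H$-colinear. By lemma \ref{key},
there is an algebra map $\sigma:A^o\to H$ carrying the coaction of $A^o$ to that of
$H$ on $E_1$ and $E_2$. Both coactions are trivial on $\mathbb C^\ell$. Hence
$\sigma\pi(z)=z$, so $\sigma\pi$ is the identity and $\pi$ is injective.
\end{proof}

\begin{ex}
{\rm 1) The algebra of representative functions on a compact Lie group is commutative
and finitely generated, hence finitely presented. So every compact Lie group is the
whole quantum automorphism group of a simple tracial quantum graph. The quantum
groups $SU_q(N)$, $0<q<1$, are realized by simple quantum graphs, but not by tracial
ones.

\noindent 2) The dual of a discrete group $\Gamma$ is realized if and only if
$\Gamma$ is finitely presented. Indeed, as is well known, this is equivalent to
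finite presentation of $\mathbb C\Gamma$. For the less obvious direction, $\Gamma$ is
finitely generated, and the kernel of $\mathbb CF_n\to\mathbb C\Gamma$ is generated
by the elements $r-1$ with $r$ a relator. If this ideal is finitely generated, then
finitely many of them suffice, and the corresponding relators present $\Gamma$.
Thus the dual of the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$ is a
compact matrix quantum group of Kac type which is not the quantum automorphism group
of any finite quantum graph.}
\end{ex}

\end{document}
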